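# The strong polarized relation at a singular cardinal is not decided by cardinal arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah proved that $\binom{\mu^+}{\mu}\to\binom{\mu^+}{\mu}^{1,1}_2$ is consistent for a singular limit of measurable cardinals. We strengthen this to an independence theorem. From a $(\mu+3)$-strong cardinal we obtain two models with the same $V_\mu$, the same cofinalities and the same continuum function. The relation fails in one of them. It holds in the other, although none of the known pcf criteria applies there. We also show that the relation can fail at a strong limit $\aleph_\omega$ with $2^{\aleph_\omega}=\aleph_{\omega+2}$, from the optimal hypothesis, and that it can fail at any cofinality with $2^\mu$ arbitrarily large. This answers a question of Garti and Villaveces.

## 1. Introduction

Write $\mathrm{SP}(\mu)$ for the relation $\binom{\mu^+}{\mu}\to\binom{\mu^+}{\mu}^{1,1}_2$. It says that every $c:\mu^+\times\mu\to2$ is constant on some $A\times B$ with $|A|=\mu^+$ and $|B|=\mu$.

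### Previous results

Let $\mu$ be a singular strong limit cardinal. If $2^\mu=\mu^+$, then $\mathrm{SP}(\mu)$ fails (Erdős, Hajnal and Rado [3]). If $2^\mu>\mu^+$, then $\binom{\mu^+}{\mu}\to\binom{\tau}{\mu}^{1,1}_2$ holds for $\tau=\mu+1$ (Shelah [16]), and in fact for every $\tau<\mu^+$ (Garti and Villaveces [8]).

Starting from a supercompact cardinal, Garti and Shelah forced $\mathrm{SP}(\mu)$ at a limit of measurables [5]. In [6] they replaced the measurables by strong limit cardinals, and remarked that a $\tau$-strong cardinal suffices for a suitable $\tau$. In [7] they obtained the relation at small singular cardinals, including $\aleph_\omega$. See [4] for a recent summary.

Each of these proofs uses an increasing sequence $\langle\rho_i:i<\operatorname{cf}\mu\rangle$ cofinal in $\mu$, some instances of GCH along it, and at least one of the following conditions.

* **(a)** The $\rho_i$ are strong limit cardinals, and $\prod\rho_i^+$ is $\mu^{++}$-directed modulo a proper ideal containing the bounded sets [5, 6].
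* **(b)** The $\rho_i$ are regular, and $\prod\rho_i$, $\prod\rho_i^+$, $\prod\rho_i^{++}$ are all $\mu^{++}$-directed modulo the bounded sets [7].

This left open whether $2^\mu>\mu^+$ alone implies $\mathrm{SP}(\mu)$. That is Question 2.3 of [8].

### New results

Let $\mathrm L(\mu)$ be the following statement:

> There are functions $c_\alpha:\mu\to\mu$, for $\alpha<\mu^+$, such that for every $B\in[\mu]^\mu$ we have $c_\alpha[B]=\mu$ for all but boundedly many $\alpha$.

Under $\mathrm L(\mu)$, the colouring $(\alpha,\gamma)\mapsto c_\alpha(\gamma)$ takes all $\mu$ colours on every $A\times B$ with $|A|=\mu^+$ and $|B|=\mu$. In particular $\mathrm{SP}(\mu)$ fails.

For $m=2,3$, let $E_m(\kappa)$ say that GCH holds and there is an elementary $J:V\to N$ with critical point $\kappa$, ${}^\kappa N\subseteq N$ and $(\kappa^{+m})^N=\kappa^{+m}$. Note that $E_3(\kappa)$ implies $E_2(\kappa)$. Under GCH, a $(\kappa+3)$-strong cardinal $\kappa$ satisfies $E_3(\kappa)$ and is a limit of measurables.

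**Theorem A.** *Assume $E_3(\kappa)$. There is a cofinality-preserving extension in which $2^\kappa=\kappa^{++}$ and $\kappa$ carries normal measures $U^+,U^-$ whose Prikry extensions $W^+,W^-$ satisfy the following.*

1. *They have the same $V_\kappa$, cardinals, cofinalities and continuum function. In both, $\kappa$ is a strong limit of cofinality $\omega$, and it is a limit of measurables if it was one in $V$.*
2. *$\mathrm{SP}(\kappa)$ holds in $W^+$, even with $A$ stationary.*
3. *In $W^+$, no sequence satisfies* (a) *or* (b) *for $\mu=\kappa$.*
4. *$\mathrm L(\kappa)$ holds in $W^-$.*

**Theorem B.** *The theory "$\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$ and $\mathrm L(\aleph_\omega)$" is equiconsistent with the existence of $\kappa$ with $o(\kappa)=\kappa^{++}$. From $E_3(\kappa)$ one can force the same arithmetic together with $\mathrm{SP}(\aleph_\omega)$.*

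**Theorem C.** *Assume GCH. Let $\kappa$ be supercompact, and let $\theta<\kappa$ and $\lambda>\kappa^+$ be regular. In a cardinal-preserving extension, $\kappa$ is a strong limit of cofinality $\theta$, $2^\kappa=\lambda$, and $\mathrm L(\kappa)$ holds.*

Theorem A contains the consistency theorem of [5]. It shows that the known sufficient conditions for $\mathrm{SP}(\mu)$ are not necessary, and that the necessary condition $2^\mu>\mu^+$ is not sufficient. We do not determine the exact consistency strength of the positive relation at a singular strong limit. It lies between $o(\kappa)=\kappa^{++}$ and $E_3(\kappa)$.

### Conventions

Smaller conditions are stronger. A poset is *$\rho$-closed* if decreasing sequences of length less than $\rho$ have lower bounds. A set $X$ *splits* $b$ if both $b\cap X$ and $b\setminus X$ are nonempty. "For large $\alpha$" means for all but boundedly many $\alpha<\kappa^+$. We use the standard facts on Easton iterations and on lifting embeddings from [2].

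Elementary embeddings of $V$ are definable and have transitive targets, so they can be composed as maps from $V$ to $V$. We write $j^n$ for the $n$-fold composition, with $j^0=\mathrm{id}$. The ultrapower map of a product measure $U_1\times\dots\times U_n$ is $j_{U_1}\circ\dots\circ j_{U_n}$.

**Definition.** A sequence $\langle c_\alpha:\alpha<\kappa^+\rangle$ of functions from $\kappa$ to $\kappa$ is *Luzin for* an embedding $e$ if, for every $b\in[e(\kappa)]^\kappa$, we have $\kappa\subseteq e(c_\alpha)[b]$ for large $\alpha$.

## 2. Prikry extensions

Let $U$ be a normal measure on $\kappa$, with ultrapower $j:V\to M$. We treat Prikry forcing and Woodin's version with collapses together. In the first case every poset $\mathbb C(\nu,\nu')$ is trivial. In the second, $\mathbb C(\nu,\nu')=\operatorname{Col}(\nu^{+4},{<}\nu')$. We assume that there is a *guiding generic*, that is, an $M$-generic filter $K\in V$ on $\mathbb C(\kappa,j(\kappa))^M$.

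A *stem* is a sequence $s=(\nu_0,r_0,\dots,\nu_n,r_n)$ such that:

* $\nu_0=\omega$, and $\nu_1<\dots<\nu_n<\kappa$ are inaccessible;
* $r_i\in\mathbb C(\nu_i,\nu_{i+1})$ for $i<n$, and $r_n\in\mathbb C(\nu_n,\kappa)$.

Write $t\le^*s$ if $t$ has the same ordinals $\nu_i$ and stronger conditions $r_i$. The $\le^*$-extensions of a fixed stem form a $\kappa$-cc poset.

An *upper part* is a function $F$ on a set of inaccessibles in $U$, with $F(\nu)\in\mathbb C(\nu,\kappa)$ and $[F]_U\in K$. Write $F'\le F$ if $F'$ has smaller domain and stronger values.

A condition is a pair $(s,F)$, where $F$ is tacitly restricted to those $\nu$ with $s\in V_\nu$. We put $(t,F')\le(s,F)$ if $F'\le F$ and $t$ consists of some $s'\le^*s$ followed by pairs $(\nu,r)$ with $\nu\in\operatorname{dom}F$ and $r\le F(\nu)$.

The following facts are standard; see [1, 9, 11].

* **(P1)** Fewer than $\kappa$ upper parts have a common lower bound. Hence two conditions whose stems have a common $\le^*$-extension are compatible, and the forcing is $\kappa^+$-cc.
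* **(P2)** Given upper parts $F_s$ for all stems $s$, there is $F$ with $(s,F)\le(s,F_s)$ for all $s$.
* **(P3)** Every statement is decided by some $(s',F')\le(s,F)$ with $s'\le^*s$.
* **(P4)** A generic filter $G$ determines a cofinal sequence $\langle\nu_n:n<\omega\rangle$. For $n\ge1$ it also determines a $V$-generic filter $G_n$ on $\prod_{i<n}\mathbb C(\nu_i,\nu_{i+1})$, which we regard as a set of stems. For every upper part $F$, all large $n$ and all $s\in G_n$, we have $(s^\frown(\nu_n,F(\nu_n)),F)\in G$.
* **(P5)** The forcing preserves cardinals $\ge\kappa$ and the value of $2^\kappa$, and $\kappa$ remains a strong limit. With collapses, $\kappa$ becomes $\aleph_\omega$. Without them, $V_\kappa$, all cardinals, the continuum function and all regular cardinals other than $\kappa$ are preserved.

Say that a *stem $s$ forces* $\varphi$ if some $(s,F)$ does. This passes to $\le^*$-extensions. By (P1), no stem forces both $\varphi$ and $\neg\varphi$. We need one more observation.

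* **(P6)** For each $\nu$, let $\mathcal O_\nu$ be a family of at most $\nu^{+3}$ open subsets of $\mathbb C(\nu,\kappa)$. There is an upper part $F$ such that $F(\nu)$ belongs to every member of $\mathcal O_\nu$ that contains an extension of $F(\nu)$. Every $F'\le F$ has the same property.

Indeed, by closure the conditions in $\mathbb C(\nu,\kappa)$ with this property form a dense open set, and $K$ meets the ultraproduct of these sets.

For a tuple $\vec\eta=(\eta_1,\dots,\eta_n)$, put
$$s^\frown F(\vec\eta)=s^\frown(\eta_1,F(\eta_1))^\frown\cdots^\frown(\eta_n,F(\eta_n)).$$
This is a stem for $U^n$-almost all $\vec\eta$. The next lemma is a form of the usual strong Prikry property.

**Lemma 2.1.** *Let $\dot\beta$ name an ordinal below $\kappa$, and let $s$ be a stem. There are $s'\le^*s$, an upper part $F$, $n<\omega$ and $f:\kappa^n\to\kappa$ such that $s'^\frown F(\vec\eta)$ forces $\dot\beta=f(\vec\eta)$ for $U^n$-almost all $\vec\eta$.*

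*Proof.* Let $D_0$ be the set of stems that force a value for $\dot\beta$. Let $D_{m+1}$ be the set of stems $t$ such that, for some $F$, we have $t^\frown(\nu,F(\nu))\in D_m$ for almost all $\nu$. Each $D_m$ is closed under $\le^*$-extensions. By (P1) and (P2), a single $F$ witnesses all instances of $t\in D_{m+1}$. So it suffices to find $s'\le^*s$ in some $D_n$.

Call a stem *bad* if it has no $\le^*$-extension in $\bigcup_mD_m$. Apply (P6) to the sets $\{r:t^\frown(\nu,r)\in D_m\}$, for stems $t\in V_\nu$ and $m<\omega$, to obtain $F^*$.

If $t$ is bad, then $t^\frown(\nu,F^*(\nu))$ is bad for almost all $\nu$. Otherwise, for almost all $\nu$ there are $m_\nu$ and $t_\nu\le^*t$ in $V_\nu$ with $t_\nu{}^\frown(\nu,F^*(\nu))\in D_{m_\nu}$. By normality, $(t_\nu,m_\nu)$ has a constant value $(t',m)$ almost everywhere. Then $t'\in D_{m+1}$, a contradiction.

Shrink $\operatorname{dom}F^*$ by a diagonal intersection, so that $t^\frown(\nu,F^*(\nu))$ is bad whenever $t\in V_\nu$ is bad. If $s$ were bad, then by induction on length every extension of $(s,F^*)$ would have a bad stem. But some extension decides $\dot\beta$. ∎

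**Proposition 2.2.** *If $\vec c$ is Luzin for $j^n$ for every $n<\omega$, then $\vec c$ witnesses $\mathrm L(\kappa)$ in the generic extension.*

*Proof.* Suppose not. There are only $\kappa$ stems and $\kappa$ colours. So we can find names $\dot\beta_i$ $(i<\kappa)$ for pairwise distinct ordinals below $\kappa$, a stem $s$, a colour $\tau<\kappa$ and an unbounded $I\subseteq\kappa^+$ such that
$$s\text{ forces }\ \forall i\ c_\alpha(\dot\beta_i)\ne\tau\qquad\text{for each }\alpha\in I.\tag{1}$$
Apply Lemma 2.1 to $s$ and $\dot\beta_i$, obtaining $s_i,F_i,n_i,f_i$. After passing to $\kappa$ many indices, we may assume that $n_i=n$ for all $i$.

Suppose that $i\ne i'$ and that $s_i,s_{i'}$ have a common $\le^*$-extension. Then so do $s_i{}^\frown F_i(\vec\eta)$ and $s_{i'}{}^\frown F_{i'}(\vec\eta)$ for almost all $\vec\eta$. Hence $[f_i]_{U^n}\ne[f_{i'}]_{U^n}$. By the $\kappa$-cc, every fibre of $i\mapsto[f_i]_{U^n}$ has size less than $\kappa$. The range of this map is therefore a subset of $j^n(\kappa)$ of size $\kappa$.

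By the Luzin property there are $\alpha\in I$ and $i$ such that $c_\alpha(f_i(\vec\eta))=\tau$ almost everywhere. Let $(s,F)$ witness (1) for $\alpha$, and take $F'\le F,F_i$. For almost all $\vec\eta$, the stem $s_i{}^\frown F'(\vec\eta)$ forces both $c_\alpha(\dot\beta_i)=\tau$ and its negation. This is impossible. ∎

**Lemma 2.3.** *For every name $\dot X$ for a subset of $\kappa$ there is a function $T\in V$, with $T(\nu,s)\subseteq\nu^{+3}$, such that in every generic extension*
$$X\cap\nu_n^{+3}=\bigcup_{s\in G_n}T(\nu_n,s)\qquad\text{for all large }n.$$

*Proof.* Obtain $F$ from (P6), applied to the sets
$$\{r:s^\frown(\nu,r)\text{ decides }\xi\in\dot X\}\qquad(s\in V_\nu,\ \xi<\nu^{+3}).$$
By (P1) and (P2) we may also assume the following: whenever a stem $t$ with last ordinal $\nu$ decides "$\xi\in\dot X$" for some $\xi<\nu^{+3}$, the condition $(t,F)$ makes that decision. For $\nu\in\operatorname{dom}F$ and stems $s\in V_\nu$, let
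$$T(\nu,s)=\{\xi<\nu^{+3}:s^\frown(\nu,F(\nu))\text{ forces }\xi\in\dot X\}.$$
Let $T$ be empty elsewhere.

Take $n$ as large as (P4) requires for $F$, and let $\xi<\nu_n^{+3}$. By (P3) and the choice of $F$, the stem $s^\frown(\nu_n,F(\nu_n))$ decides "$\xi\in\dot X$" for densely many $s$ in $\prod_{i<n}\mathbb C(\nu_i,\nu_{i+1})$. So it does for some $s\in G_n$. By (P4), every such decision with $s\in G_n$ is correct. ∎

**Proposition 2.4.** *Let $\delta=(\kappa^{+3})^M$, and assume:*

$(*)$ *for every $\mathcal Z\subseteq\mathcal P(\delta)\cap M$ with $|\mathcal Z|\le\kappa^+$, some $b\in[\delta]^\kappa$ is split by no member of $\mathcal Z$.*

*Then $\mathrm{SP}(\kappa)$ holds in the generic extension, with $A$ stationary.*

The family $\mathcal Z$ in $(*)$ need not belong to $M$.

*Proof.* Let $\dot c$ name a colouring. Let $\dot X_\alpha$ name $\{\gamma:c(\alpha,\gamma)=0\}$, and let $T_\alpha$ be given by Lemma 2.3. Apply $(*)$ to the sets $[\nu\mapsto T_\alpha(\nu,s)]_U$, for all $\alpha<\kappa^+$ and all stems $s$, to obtain $b$.

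Since ${}^\kappa M\subseteq M$, we can write $b=[\nu\mapsto b_\nu]_U$ with $b_\nu\in[\nu^{+3}]^\nu$. By Łoś's theorem and normality, for each $\alpha$ the set
$$\{\nu:\text{there is no stem }s\in V_\nu\text{ such that }T_\alpha(\nu,s)\text{ splits }b_\nu\}$$
belongs to $U$. It therefore contains $\nu_n$ for all large $n$.

A union of sets that do not split $b_\nu$ does not split $b_\nu$. So in the extension each $c(\alpha,\cdot)$ is constant on $b_{\nu_n}$ for all large $n$. Choose an infinite $w_\alpha\subseteq\omega$ on which these constants have a single value $i_\alpha$. As $2^{\aleph_0}<\kappa$, the pair $(w_\alpha,i_\alpha)$ has a fixed value $(w,i)$ on a stationary set $A$. The set $B=\bigcup_{n\in w}b_{\nu_n}$ has size $\kappa$, and $c$ is constant on $A\times B$. ∎

## 3. One colouring for all finite iterates

Assume GCH throughout this section. Call an embedding $j:V\to M$ with critical point $\kappa$ *suitable of length $\delta$* if:

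* ${}^\kappa M\subseteq M$ and $(\kappa^{++})^M=\kappa^{++}$;
* $\delta\in\{\kappa^{++},(\kappa^{+3})^M\}$ and $|\delta|=\kappa^{++}$;
* $M=\{j(f)(\xi):f:\kappa\to V,\ \xi<\delta\}$.

Call it *homogeneous* if, in addition, $\delta=(\kappa^{+3})^M$ and any $\kappa^+$ functions from $\delta$ to $\kappa^{++}$, each belonging to $M$, are all constant on a single $b\in[\delta]^\kappa$.

**Lemma 3.1.** *$E_2(\kappa)$ yields a suitable embedding $j^-$ of length $\kappa^{++}$. $E_3(\kappa)$ yields such a $j^-$ together with a homogeneous embedding $j^+$ that has the same derived normal measure.*

*Proof.* Let $J:V\to N$ witness the hypothesis. For $\kappa<\eta\le J(\kappa)$, put
$$X_\eta=\{J(f)(a):f:[\kappa]^{<\omega}\to V,\ a\in[\eta]^{<\omega}\}\prec N.$$
If ${}^\kappa\eta\subseteq X_\eta$, then $X_\eta$ is closed under $\kappa$-sequences. Our embeddings will be $J$ followed by the transitive collapse of some $X_\eta$. All such maps have the same derived normal measure. If $\eta$ is a cardinal of the collapsed model, finite subsets of $\eta$ can be coded by single ordinals below $\eta$.

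By GCH in $N$, the hull $X_{\kappa+1}$ contains a surjection from $\kappa^{++}$ onto ${}^\kappa(\kappa^{++})$. Thus $\eta=\kappa^{++}$ gives $j^-$.

Now assume $E_3(\kappa)$. Then $X_{\kappa+1}$ also contains a surjection from $\kappa^{+3}$ onto ${}^\kappa(\kappa^{+3})$. For $\eta<\kappa^{+3}$ we have $|X_\eta\cap J(V_\kappa)|\le\kappa^{++}$, and $(\kappa^{++})^{\kappa^+}=\kappa^{++}$. Hence there is $\eta'\in(\eta,\kappa^{+3})$ such that:

* $X_\eta\cap\kappa^{+3}\subseteq\eta'$ and ${}^\kappa\eta\subseteq X_{\eta'}$;
* any $\kappa^+$ functions from $\kappa^{+3}$ to $\kappa^{++}$, each in $X_\eta$, are all constant on some $b\in[\eta']^\kappa$.

For the second item, note that there are at most $\kappa^{++}$ such families, and each of them partitions $\kappa^{+3}$ into at most $\kappa^{++}$ classes.

Iterate $\eta\mapsto\eta'$ for $\kappa^{++}$ steps, and let $\delta$ be the supremum. The collapse of $X_\delta$ sends $\kappa^{+3}$ to $\delta$, and sends each $F:\kappa^{+3}\to\kappa^{++}$ to $F\restriction\delta$. Since $\operatorname{cf}\delta=\kappa^{++}$, the resulting embedding $j^+$ is homogeneous. ∎

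For the rest of this section, $j$ is suitable of length $\kappa^{++}$.

**Lemma 3.2.** *For every $b\subseteq[\kappa,j(\kappa))$ of size at most $\kappa$, there is $h:\kappa\to\kappa$ such that $j(h)$ maps $b$ injectively into $\kappa$.*

*Proof.* We may assume that $b=\{\gamma_i:i<\kappa\}$, listed without repetition. Write $\gamma_i=j(f_i)(\xi_i)$ with $f_i:\kappa\to\kappa$ and $\xi_i<\kappa^{++}$.

Let $C$ be the club of limit cardinals $\nu<\kappa$ that are closed under $f_i$ for all $i<\nu$. Put $\pi(\gamma)=\sup(C\cap(\gamma+1))$. We have $\kappa\in j(C)$. Any larger element of $j(C)$ exceeds $\kappa^{++}$ and is closed under each $j(f_i)$, so it exceeds each $\gamma_i$. Thus
$$j(\pi)(\gamma_i)=\kappa\qquad(i<\kappa).$$

We claim that for $i\ne i'$ there is $X\subseteq\kappa$ such that $j(X)$ contains exactly one of $\gamma_i,\gamma_{i'}$. For $\gamma\ge\min C$, let $g(\gamma)$ be the least $\xi<\pi(\gamma)^{++}$ with $f_i(\xi)=\gamma$, if there is one. Then $\gamma_i\in\operatorname{dom}j(g)$. If $\gamma_{i'}\notin\operatorname{dom}j(g)$, take $X=\operatorname{dom}g$.

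Otherwise $\xi=j(g)(\gamma_i)$ and $\xi'=j(g)(\gamma_{i'})$ are distinct ordinals below $\kappa^{++}$. For each $\nu\in C$, fix distinct sets $x(\nu,\zeta)\subseteq\nu^+$ for $\zeta<\nu^{++}$. Some $\eta<\kappa^+$ lies in exactly one of $j(x)(\kappa,\xi)$ and $j(x)(\kappa,\xi')$. A canonical function $u:\kappa\to\kappa$ for $\eta$ satisfies $j(u)(\kappa)=\eta$. So the set
$$X=\{\gamma\in\operatorname{dom}g:u(\pi(\gamma))\in x(\pi(\gamma),g(\gamma))\}$$
proves the claim.

By the claim, there are $X_\zeta\subseteq\kappa$ $(\zeta<\kappa)$ such that the sets $T_i=\{\zeta<\kappa:\gamma_i\in j(X_\zeta)\}$ are pairwise distinct. Let $h(\gamma)$ be the least $i<\pi(\gamma)$ such that
$$T_i\cap\pi(\gamma)=\{\zeta<\pi(\gamma):\gamma\in X_\zeta\},$$
and let $h(\gamma)=0$ if there is none. Then $j(h)(\gamma_i)=i$ for all $i$. ∎

Put $\kappa_n=j^n(\kappa)$ and $\kappa_\omega=\sup_n\kappa_n$. For $f:\kappa\to\kappa$, applying $j^n$ to the equation $j(f)\restriction\kappa=f$ shows that $j^{n+1}(f)$ extends $j^n(f)$. Let
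$$\hat f=\bigcup_nj^n(f):\kappa_\omega\to\kappa_\omega .$$
This operation respects composition. For $S\subseteq\kappa$, put $\hat S=\bigcup_nj^n(S)$.

**Lemma 3.3.** *For every $\mathcal B\subseteq[\kappa_\omega]^\kappa$ with $|\mathcal B|\le\kappa$, there is $c:\kappa\to\kappa$ such that $\kappa\subseteq\hat c[b]$ for all $b\in\mathcal B$.*

*Proof.* We may assume that $\mathcal B$ is nonempty.

*Step 1: descending one level.* Every element of $j(Z)$ has the form $j(f)(\xi)$ with $f:\kappa\to Z$. So it lies in $j(Z')$ for some $Z'\in[Z]^{\le\kappa}$. By induction, using $j^{n+1}(Z)=j(j^n(Z))$, the same holds for each $j^n$.

Let $Y\in[\kappa_\omega]^{\le\kappa}$. By the previous paragraph there is $d\subseteq[\kappa,\kappa_1)$ of size at most $\kappa$ such that $Y\cap[\kappa_n,\kappa_{n+1})\subseteq j^n(d)$ for all $n$. Take $h$ from Lemma 3.2 for $d$, and apply $j^n$ to the conclusion of that lemma. We obtain:
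$$\hat h\text{ maps }Y\cap[\kappa_n,\kappa_{n+1})\text{ injectively into }\kappa_n,\text{ for every }n.\tag{2}$$

*Step 2: descending to $\kappa$.* Let $Y_0=\bigcup\mathcal B$ and $g_0=\mathrm{id}$. Given $Y_m$, choose $h_m$ satisfying (2) for $Y_m$. Put $Y_{m+1}=\hat h_m[Y_m]$ and $g_{m+1}=h_m\circ g_m$. Let $Y=\bigcup_mY_m$.

Each $b\in\mathcal B$ has $\kappa$ elements below some $\kappa_n$. Consider the least $n$ with $|\hat g_m[b]\cap\kappa_n|=\kappa$. By (2), this number strictly decreases as $m$ increases, until it reaches $0$. So for some $m(b)$, the set $e_b=\hat g_{m(b)}[b]\cap\kappa$ has size $\kappa$.

*Step 3: removing values above $\kappa$.* We find $S\subseteq\kappa$ such that
$$|S\cap e_b|=\kappa\ \text{ for all }b\in\mathcal B,\qquad \hat S\cap Y\subseteq\kappa.\tag{3}$$
Let $\langle b_i:i<\kappa\rangle$ list each member of $\mathcal B$ exactly $\kappa$ times. Choose pairwise distinct points $x_{i,\zeta}\in e_{b_i}$ for $i,\zeta<\kappa$. Take pairwise eventually different functions $u_\rho:\kappa\to\kappa$ for $\rho<\kappa^+$, and put $S_\rho=\{x_{i,u_\rho(i)}:i<\kappa\}$.

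Every $S_\rho$ satisfies the first half of (3). For $\rho\ne\rho'$ the set $S_\rho\cap S_{\rho'}$ is bounded in $\kappa$, so $\hat S_\rho\cap\hat S_{\rho'}\subseteq\kappa$. Since $|Y|\le\kappa$, some $S_\rho$ also satisfies the second half.

*Step 4: the colouring.* Let $r:\kappa\to\kappa$ be the identity on $S$ and $0$ elsewhere. By (3), $\hat r[Y]\subseteq\kappa$. Fix a bijection $\Gamma:{}^\omega\kappa\to\kappa$ and define
$$H(\gamma)=\Gamma(\langle r(g_m(\gamma)):m<\omega\rangle).$$
Each $j^n(\Gamma)$ extends $\Gamma$. Hence for $\gamma\in Y_0$,
$$\hat H(\gamma)=\Gamma(\langle\hat r(\hat g_m(\gamma)):m<\omega\rangle)<\kappa .$$
As $\gamma$ ranges over $b$, coordinate $m(b)$ of this sequence takes every value in $S\cap e_b$. So $\hat H[b]\in[\kappa]^\kappa$ for every $b\in\mathcal B$.

A recursion of length $\kappa$ gives $\phi:\kappa\to\kappa$ that maps each $\hat H[b]$ onto $\kappa$. Let $c=\phi\circ H$. ∎

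## 4. The two measures

**Proposition 4.1.** *Assume $E_2(\kappa)$. There is a cofinality-preserving extension $V^*$ with $2^\kappa=\kappa^{++}$ that contains a normal measure $U^-$ on $\kappa$ and a sequence that is Luzin for every $j_{U^-}^n$.*

*Under $E_3(\kappa)$, we can arrange that $V^*$ also contains a normal measure $U^+$ satisfying $(*)$, whose ultrapower map extends a homogeneous embedding of $V$.*

*Both measures have guiding generics. If $\kappa$ is a limit of measurables in $V$, it remains one in $V^*$.*

Steps 1 and 2 below adapt Woodin's lifting argument (see [2, §25]), with term forcing as in [1]. The poset $\mathbb H$ is in the spirit of Prikry's forcing in [15].

*Proof.* Take $j^-$, and $j^+$ if available, from Lemma 3.1. Below, $j:V\to M$ denotes either of them, and $\delta$ is its length. Hats and $\kappa_\omega$ always refer to $j^-$. Let $i:V\to N_0$ be the ultrapower by the common derived normal measure, and let $k:N_0\to M$ be the factor map.

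*The posets.* Let $I$ be the set of inaccessibles below $\kappa$. If $\kappa$ is a limit of measurables, keep in $I$ only the limits of measurables. Let $\mathbb A_\nu$ be the poset of partial functions from $\nu^{++}\times\nu$ to $\nu$ of size less than $\nu$. Let $\mathbb P$ be the Easton iteration of $\mathbb A_\nu$ for $\nu\in I$, and put $\dot{\mathbb A}=\dot{\mathbb A}_\kappa$.

The poset $\mathbb P$ is $\kappa$-cc and has size $\kappa$. So the set $\mathcal T$ of nice $\mathbb P$-names for ordinals below $\kappa$ has size $\kappa$. Let $\mathbb T$ be the poset of partial functions from $\kappa^{++}\times\kappa$ to $\mathcal T$ of size less than $\kappa$. For $t\in\mathbb T$, let $t^G\in\mathbb A$ be its pointwise evaluation. Then:
$$\text{if }\dot D\text{ names a dense open subset of }\dot{\mathbb A},\text{ then }\{t:\ \Vdash t^{\dot G}\in\dot D\}\text{ is dense in }\mathbb T.\tag{4}$$
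To see this, take a name for an extension of $t^{\dot G}$ in $\dot D$. By the $\kappa$-cc, its domain is covered by a ground model set of size less than $\kappa$. Extend it by zeros to that set, and extend $t$ by names for the new values.

Let $\mathbb S=i(\mathbb T)$. In $V$ it is $\kappa^+$-closed and has size $\kappa^{++}$. It is $\kappa^{++}$-cc, by the $\Delta$-system lemma applied to the sets $\bigcup_\nu\operatorname{dom}f(\nu)$ for representing functions $f:\kappa\to\mathbb T$.

Conditions in $\mathbb H$ are pairs $(\sigma,\mathcal B)$. Here $\sigma$ is a sequence of length less than $\kappa^+$ of functions from $\kappa$ to $\kappa$, and $\mathcal B\subseteq[\kappa_\omega]^\kappa$ has size at most $\kappa$. Put $(\sigma',\mathcal B')\le(\sigma,\mathcal B)$ if:

* $\sigma'$ end-extends $\sigma$, and $\mathcal B'\supseteq\mathcal B$;
* every new entry $c$ of $\sigma'$ satisfies $\kappa\subseteq\hat c[b]$ for all $b\in\mathcal B$.

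This poset is $\kappa^+$-closed. It has size $\kappa^{++}$, since $|\kappa_\omega|=\kappa^{++}$. There are only $\kappa^+$ first coordinates, and conditions with the same first coordinate are compatible.

*Step 1: the first extension.* The product $\mathbb H\times\mathbb S$ is $\kappa^+$-closed, is $\kappa^{++}$-cc and has size $\kappa^{++}$. So its generic extension $V_1$ preserves cofinalities and GCH, and has no new $\kappa$-sequences of ordinals. By Lemma 3.3 and density, $\mathbb H$ adds a sequence $\langle c_\alpha:\alpha<\kappa^+\rangle$ of functions from $V$ such that, in $V_1$,
$$\text{for every }b\in[\kappa_\omega]^\kappa,\quad\kappa\subseteq\hat c_\alpha[b]\text{ for large }\alpha.\tag{5}$$

We use the standard transfer lemma [2, §15]. Suppose $e:Q\to Q'$ is elementary, and every element of $Q'$ has the form $e(f)(a)$ with $|\operatorname{dom}f|^Q\le\rho$. Then the image under $e$ of a $Q$-generic filter on a poset that is $\rho^+$-closed in $Q$ generates a $Q'$-generic filter.

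Applied to $j$, this gives a lift $j:V_1\to M_1$, where $M_1$ adds no $j(\kappa)$-sequences to $M$. The lift is suitable in $V_1$.

The lemma also applies to $k$ and $\mathbb S$, with $\rho=(\kappa^{+3})^{N_0}<i(\kappa)$, because $j(f)(\xi)=k(i(f)\restriction\rho)(\xi)$ for $\xi<\delta$. So $V_1$ contains an $M$-generic filter $S_j$ on $j(\mathbb T)$. It is also $M_1$-generic, because the antichains of $j(\mathbb T)$ in $M_1$ have size at most $j(\kappa)$ there, and hence belong to $M$.

*Step 2: the second extension.* Let $G*g$ be $\mathbb P*\dot{\mathbb A}$-generic over $V_1$, and put $V^*=V_1[G][g]$. This forcing is $\kappa^+$-cc, preserves cofinalities and makes $2^\kappa=\kappa^{++}$. The model $M_1[G][g]$ is closed under $\kappa$-sequences in $V^*$.

Suppose $\kappa$ is a limit of measurables, and $\rho<\kappa$ is measurable but not a limit of measurables. The forcing factors as a poset of size less than $\rho$, followed by one that adds no subsets of $\rho$. So $\rho$ remains measurable, and $\kappa$ remains a limit of measurables.

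We shall use the following observation twice.

> $(\dagger)$ Let $Q\supseteq M$ be an inner model of $V^*$ closed under $\kappa$-sequences. Suppose that in $Q$ a poset is $\delta^+$-closed and has at most $j(\kappa)$ maximal antichains. Then $V^*$ contains a $Q$-generic filter on it.

Indeed, $j(\kappa)$ is the union of the $\kappa^+$ many sets $j(f)[\delta]$, for $f\in({}^\kappa\kappa)^V$. Index the antichains by $j(\kappa)$ in $Q$. Those indexed by one set $j(f)[\delta]$ can be met in a single step inside $Q$. The closure of $Q$ carries this construction through the limit stages below $\kappa^+$.

Now $j(\mathbb P)=\mathbb P*\dot{\mathbb A}*\dot{\mathbb R}$. By $(\dagger)$ there is an $M_1[G][g]$-generic $G'\subseteq\mathbb R$. Lift $j$ to
$$j:V_1[G]\to M_2=M_1[G][g][G'].$$
By (4) and elementarity, evaluating $S_j$ by $j(G)$ gives an $M_2$-generic function $g':j(\kappa^{++})\times j(\kappa)\to j(\kappa)$ for $j(\mathbb A)$.

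Fix a surjection $\psi:\kappa^{++}\to\delta$. Let $g^*$ agree with $g'$, except that
$$g^*(j(\zeta),\eta)=g(\zeta,\eta)\quad\text{and}\quad g^*(j(\zeta),\kappa)=\psi(\zeta)\qquad(\zeta<\kappa^{++},\ \eta<\kappa).$$

We check that $g^*$ is $M_2$-generic. A maximal antichain in $M_2$ is supported on $Y\times j(\kappa)$ for some $Y\subseteq j(\kappa^{++})$ of size at most $j(\kappa)$ in $M_2$. Write $Y=j(f)(\xi)$ with $f:\kappa\to[\kappa^{++}]^{\le\kappa}$. Then $Y\subseteq j(\bigcup\operatorname{ran}f)$, so $Y$ contains at most $\kappa$ points of the form $j(\zeta)$. By the closure of $M_2$, the prescribed values on $Y\times j(\kappa)$ form a single condition in $M_2$. Overwriting a Cohen generic by one condition leaves it generic. Hence $g^*$ meets the antichain.

We have $j(p)\subseteq g^*$ for every condition $p\subseteq g$. So $j$ lifts, inside $V^*$, to $j^*:V^*\to M^*=M_2[g^*]$.

Every $\xi<\delta$ equals $j^*(g(\zeta,\cdot))(\kappa)$ for some $\zeta$. Therefore every element of $M^*$ has the form $j^*(f)(\kappa)$, and $j^*$ is the ultrapower map of its derived normal measure. Call this measure $U^-$ or $U^+$, according to the choice of $j$. A guiding generic exists by $(\dagger)$, applied to $M^*$ and $\operatorname{Col}(\kappa^{+4},{<}j(\kappa))^{M^*}$.

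*Step 3: the Luzin property.* We show that (5) still holds in $V^*$. Let $b\in[\kappa_\omega]^\kappa\cap V^*$. By the chain condition, $b$ lies in $V_1[G][g\restriction(Y\times\kappa)]$ for some $Y\in V_1$ of size $\kappa$. This is a generic extension of $V_1$ by a poset $\mathbb Q$ of size $\kappa$.

Let $\dot b$ be a $\mathbb Q$-name for $b$ that is forced to belong to $[\kappa_\omega]^\kappa$. For $q\in\mathbb Q$, put
$$b_q=\{\gamma:\exists q'\le q\ \ q'\Vdash\gamma\in\dot b\}.$$
Each $b_q$ lies in $V_1$ and has size at least $\kappa$. By (5), for large $\alpha$ we have $\kappa\subseteq\hat c_\alpha[b_q]$ for all $q$ simultaneously. For such $\alpha$, density gives $\kappa\subseteq\hat c_\alpha[b]$.

Finally, $c_\alpha\in V$ and $j_{U^-}\restriction V=j^-$. Hence $j_{U^-}^n(c_\alpha)=\hat c_\alpha\restriction\kappa_n$. So $\vec c$ is Luzin for every $j_{U^-}^n$.

*Step 4: the property $(*)$.* Let $j=j^+$. By preservation of cardinals and elementarity, $\delta=(\kappa^{+3})^{M^*}$.

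Let $Z\in M^*$ be a subset of $\delta$. By closure of the later forcing, $Z\in M_1[G][g]$. In $M_1$, the poset $\mathbb P*\dot{\mathbb A}$ has a dense subset with only $\kappa^{++}$ antichains. A nice name for $Z$ assigns one of these antichains to each $\xi<\delta$. So $Z$ is a union of fibres of a function $F_Z:\delta\to\kappa^{++}$ in $M_1$. By Step 1, $F_Z\in M$.

The extension $V^*$ of $V$ is $\kappa^{++}$-cc. So any $\kappa^+$ of the functions $F_Z$ are contained in a family in $V$ that consists of $\kappa^+$ functions from $\delta$ to $\kappa^{++}$, each in $M$. By homogeneity they are all constant on some $b\in[\delta]^\kappa$. None of the corresponding sets $Z$ splits $b$. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* Force over the model $V^*$ of Proposition 4.1 with ordinary Prikry forcing for $U^+$ and for $U^-$. Clauses 1, 2 and 4 follow from (P5) and Propositions 4.1, 2.4 and 2.2.

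For clause 3, work in $W^+$, with Prikry sequence $\langle\nu_n\rangle$. Let $j=j^+$, and let $j^*$ be its lift to $V^*$.

**Claim.** *Let $\langle\rho_k:k<\omega\rangle$ be an increasing sequence of regular cardinals cofinal in $\kappa$, none of the form $\nu_n^{++}$ or $\nu_n^{+3}$. Then $\prod\rho_k$ has a cofinal subset of size at most $\kappa^+$ modulo finite sets.*

Let $\beta\in\prod\rho_k$, and put $x_n=\{\beta(k):\nu_n<\rho_k\le\nu_{n+1}\}$. Choose names $\dot x_n$ that are forced to be finite subsets of $\dot\nu_{n+1}$.

Let $s$ be a stem whose last index is $n$. By (P3) and $\kappa$-completeness, each one-point extension $s^\frown\nu$ forces a value for $\dot x_n$. This value is a finite subset of $\nu$, so by normality it equals a fixed set $x(s)$ for almost all $\nu$. By (P2) and (P4), $x_n=x(\nu_0,\dots,\nu_n)$ for all large $n$.

Let $\Phi(\nu)$ be the union of the sets $x(s)$ over all stems $s$ ending in $\nu$. Then $\Phi\in V^*$, $|\Phi(\nu)|\le\nu$, and $x_n\subseteq\Phi(\nu_n)$ for large $n$.

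The set $j^*(\Phi)(\kappa)\subseteq j(\kappa)$ has size at most $\kappa$. Since $V^*$ is a $\kappa^+$-cc extension of a $\kappa^+$-closed extension of $V$, this set is covered by a set of size $\kappa$ in $V$. Merge the representing functions of the elements of the cover by Gödel pairing. This gives $f\in({}^\kappa\kappa)^V$ with $j^*(\Phi)(\kappa)\subseteq j(f)[\delta]$.

There is also a canonical function $u\in V$, with $u(\nu)<\nu^+$, such that $j^*(\Phi)(\kappa)\cap\kappa^+\subseteq j(u)(\kappa)$. By Łoś's theorem, for all large $n$,
$$x_n\subseteq f[\nu_n^{+3}]\qquad\text{and}\qquad x_n\cap\nu_n^+\subseteq u(\nu_n).$$
For $\nu_n<\rho_k\le\nu_{n+1}$, define
$$\chi_{f,u}(k)=\begin{cases}u(\nu_n)&\text{if }\rho_k=\nu_n^+,\\ \sup(f[\nu_n^{+3}]\cap\rho_k)&\text{if }\rho_k>\nu_n^{+3}.\end{cases}$$
Then $\beta(k)\le\chi_{f,u}(k)<\rho_k$ for all large $k$. There are only $\kappa^+$ pairs $(f,u)$ in $V$, so the Claim follows.

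The successor of a strong limit cardinal is never of the form $\nu_n^{++}$ or $\nu_n^{+3}$. So the Claim rules out (a). Three consecutive cardinals cannot all be of these forms. So one of the three sequences in (b) has an infinite subsequence to which the Claim applies, and this rules out (b). ∎

*Proof of Theorem B.* Gitik [9] showed that the consistency of $o(\kappa)=\kappa^{++}$ implies that of $E_2(\kappa)$; see also [2, §25]. Apply Proposition 4.1, and then force with the version of Prikry forcing with collapses for $U^-$. By (P5) and Proposition 2.2, the extension satisfies the stated theory.

Conversely, that theory implies the failure of the singular cardinal hypothesis. By Gitik [10], this has consistency strength at least $o(\kappa)=\kappa^{++}$.

For the last assertion, use the version with collapses for $U^+$, together with Proposition 2.4. ∎

## 6. Proof of Theorem C

We arrange that ultrafilter limits of the columns of a Cohen matrix are again columns, up to bounded error. The idea resembles the construction of countably compact groups by Hajnal and Juhász [12].

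By Laver [13], fix $\ell:\kappa\to\kappa$ and an ultrapower $j:V\to M$ by a normal fine measure on $\mathcal P_\kappa(\lambda)$ such that $j(\ell)(\kappa)=\lambda$.

Let $\mathbb P$ be the Easton iteration that acts at each inaccessible $\nu<\kappa$ closed under $\ell$. At such $\nu$ it forces with the partial functions from $\nu^+\times\ell(\nu)$ to $\nu$ of size less than $\nu$. Follow $\mathbb P$ by the poset $\mathbb A$ of partial functions from $\kappa^+\times\lambda$ to $\kappa$ of size less than $\kappa$. The extension $V^*=V[G][g]$ preserves cofinalities and satisfies $2^\kappa=\lambda$. Write $g_\alpha=g(\alpha,\cdot)$, and let $\mathbb A\restriction\alpha$ be the part of $\mathbb A$ on $\alpha\times\lambda$.

We have $j(\mathbb P)=\mathbb P*\dot{\mathbb A}*\dot{\mathbb R}$, where the tail is $\lambda^+$-closed, and $|j(\lambda)|=\lambda^+$. So, as in Silver's argument [2], $j$ lifts in $V^*$ to $j:V[G]\to M_1$, where $M_1$ is closed under $\lambda$-sequences in $V^*$. From the point of view of $V^*$, the poset $j(\mathbb A)$ is $\lambda^+$-closed and has only $\lambda^+$ maximal antichains lying in $M_1$. Hence each of its conditions belongs to an $M_1$-generic filter in $V^*$.

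Work in $V^*$. Say that an embedding $e$ *copies $g$* if there is a finite-to-one $h:e(\lambda)\to\lambda$ such that, for every $\gamma<e(\lambda)$,
$$e(g_\alpha)(\gamma)=g_\alpha(h(\gamma))\quad\text{for large }\alpha .$$

**Lemma 6.1.** *For every sequence $\vec W$ of normal measures on $\kappa$ of length less than $\kappa$, there is a normal measure $U$ that lies above all of them in the Mitchell order and such that $j_U$ copies $g$.*

*Proof.* The sequence $\vec W$ has hereditary size at most $\lambda$, so it belongs to $M_1$. Fix a surjection $w:\kappa\to V_\kappa^{V[G]}$ in $V[G]$, and choose $\zeta<j(\kappa)$ with $j(w)(\zeta)=\vec W$. Partition $\lambda$ into sets $L_\alpha$ $(\alpha<\kappa^+)$ of size $\lambda$.

We build a decreasing sequence of conditions $q_\alpha\in j(\mathbb A\restriction\alpha)$, for $1\le\alpha<\kappa^+$, together with a function $h$. The requirements are as follows.

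1. $q_1(0,\kappa)=\zeta$, and $q_\alpha(j(\beta),j(\xi))=g_\beta(\xi)$ for all $\beta<\alpha$ and $\xi<\lambda$.
2. $q_\alpha$ decides $j(\dot f)(\kappa)$ for every nice $\mathbb A\restriction\alpha$-name $\dot f\in V[G]$ for a function from $\kappa$ to $\lambda$. Let $D_\alpha$ be the set of decided values. These sets increase with $\alpha$, have size $\lambda$, and contain $j[\lambda]$.
3. $h(j(\xi))=\xi$. The other points that first appear in $D_\alpha$ are mapped by $h$ injectively into $L_\alpha$.
4. $q_{\alpha+1}(j(\alpha),\gamma)=g_\alpha(h(\gamma))$ for all $\gamma\in D_\alpha$.

The two parts of requirement 1 are compatible because $\kappa\notin j[\lambda]$. Requirement 2 concerns only $\lambda$ names, so it can be met by closure. Requirement 4 prescribes $\lambda$ values on row $j(\alpha)$, which $q_\alpha$ does not touch. It agrees with requirement 1 because $h(j(\xi))=\xi$. At limit stages, take the union and then extend it to meet requirement 2.

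The union of all the $q_\alpha$ is a condition below $j(p)$ for every condition $p\subseteq g$. Choose an $M_1$-generic filter containing it, and lift $j$ to $j:V^*\to M^*$. Let $U$ be the derived normal measure, and let $k:M_U\to M^*$ be the factor map.

By the $\kappa^+$-cc, every function from $\kappa$ to $\lambda$ in $V^*$ has an $\mathbb A\restriction\alpha$-name for some $\alpha$. Hence $k[j_U(\lambda)]=\bigcup_\alpha D_\alpha$. If $k(\gamma)\in D_\alpha$, then
$$k\big(j_U(g_\alpha)(\gamma)\big)=j(g_\alpha)(k(\gamma))=g_\alpha(h(k(\gamma)))<\kappa .$$
Since $k$ fixes the ordinals below $\kappa$, the map $h\circ k$ shows that $j_U$ copies $g$. This map is at most two-to-one.

Finally, $\vec W=j(w)(j(g_0)(\kappa))$ lies in the range of $k$, and so does each of its entries $W$. The map $k$ fixes every subset of $\kappa$. So $k^{-1}(W)=W$, and $W\in M_U$. ∎

**Lemma 6.2.** *Suppose that $U_1,\dots,U_n$ are normal measures on $\kappa$ and each $j_{U_i}$ copies $g$. Then the functions $c_\alpha=g_\alpha\restriction\kappa$ form a Luzin sequence for $j_{U_1}\circ\dots\circ j_{U_n}$.*

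*Proof.* We first show that the composition copies $g$. The identity does. Suppose that $e$ copies $g$ via $h$, with the equation holding for $\alpha\ge r(\gamma)$. Suppose also that $j_U$ copies $g$ via $h'$.

Let $\gamma<j_U(e(\lambda))$. Since $j_U[\kappa^+]$ is cofinal in $j_U(\kappa^+)$, we have $j_U(\alpha)\ge j_U(r)(\gamma)$ for large $\alpha$. By elementarity, for large $\alpha$,
$$j_U(e(g_\alpha))(\gamma)=j_U(g_\alpha)\big(j_U(h)(\gamma)\big)=g_\alpha\big(h'(j_U(h)(\gamma))\big).$$
The map $h'\circ j_U(h)$ is finite-to-one, so $j_U\circ e$ copies $g$.

Now let $e$ copy $g$ via $h$, and let $b\in[e(\kappa)]^\kappa$. For large $\alpha$ we have $e(c_\alpha)[b]=g_\alpha[h[b]]$. The set $h[b]$ has size $\kappa$ and belongs to $V[G][g\restriction(\beta\times\lambda)]$ for some $\beta<\kappa^+$. By genericity, $g_\alpha[h[b]]=\kappa$ for all $\alpha\ge\beta$. ∎

For $\theta=\omega$, Theorem C now follows from Proposition 2.2, applied to ordinary Prikry forcing.

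Suppose that $\theta>\omega$. By Lemma 6.1, choose a Mitchell increasing sequence $\langle U_\sigma:\sigma<\theta\rangle$ whose ultrapower maps all copy $g$. Force with Magidor's forcing [14] for this sequence. It preserves cardinals and the value of $2^\kappa$, and makes $\kappa$ a strong limit of cofinality $\theta$.

We recall the relevant features of this forcing. A condition is a pair $(a,H)$. Here $a$ is a finite increasing partial function from $\theta$ to $\kappa$, and $H(\sigma)$ is a set of permitted values for each $\sigma\notin\operatorname{dom}a$. Above $\max\operatorname{dom}a$ we have $H(\sigma)\in U_\sigma$. The *lower part* $(a,H\restriction\max\operatorname{dom}a)$ belongs to $V_\kappa$, and it can be strengthened independently of the rest of the condition.

For finite $x\subseteq\theta$, let $U_x$ be the product of the $U_\sigma$ for $\sigma\in x$, taken in increasing order. Then:

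* **(M1)** Conditions with the same first coordinate are compatible.
* **(M2)** If $x$ lies above $\operatorname{dom}a$, then for $U_x$-almost all $y:x\to\kappa$, the condition $(a,H)$ has an extension with first coordinate $a\cup y$.

Suppose that $\vec c$ does not witness $\mathrm L(\kappa)$ in the extension. As in Proposition 2.2, there are names $\dot\beta_i$ $(i<\kappa)$ for distinct ordinals below $\kappa$, a colour $\tau$, an unbounded $I\subseteq\kappa^+$, and conditions $p_\alpha=(a,H_\alpha)$ for $\alpha\in I$, all with the same lower part, such that
$$p_\alpha\Vdash\forall i\ c_\alpha(\dot\beta_i)\ne\tau .$$
We may assume that $a\neq\emptyset$. Put $\sigma_0=\max\operatorname{dom}a$, and let $P$ be the set of all $a'\restriction(\sigma_0+1)$ with $(a',H')\le p_\alpha$. This set does not depend on $\alpha$ and has size less than $\kappa$. Each of its members is the first coordinate of an extension of each $p_\alpha$.

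For each $i$ there are $a_i\in P$, a finite $x_i\subseteq(\sigma_0,\theta)$ and a function $f_i$ with the following property: for $U_{x_i}$-almost all $y$, some condition with first coordinate $a_i\cup y$ forces $\dot\beta_i=f_i(y)$.

To see this, note that by normality every set in $U_x$ contains all increasing tuples from some product of measure one sets. There are fewer than $\kappa$ candidate pairs $(a_i,x_i)$. If all of them failed, we could shrink the sets $H_\alpha(\sigma)$ for $\sigma>\sigma_0$ and obtain a condition with no extension deciding $\dot\beta_i$.

Pass to $\kappa$ many indices $i$ on which $(a_i,x_i)$ has a fixed value $(a^*,x)$. By (M1), the functions $f_i$ are pairwise distinct modulo $U_x$. By Lemma 6.2 there are $\alpha\in I$ and $i$ such that $c_\alpha(f_i(y))=\tau$ for almost all $y$. By (M2) and (M1), some extension of $p_\alpha$ forces $c_\alpha(\dot\beta_i)=\tau$. This contradiction proves Theorem C. ∎
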